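\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\cp{{\mathbb C}P}
\def\la{\lambda}
\def\htop{{\rm h}_{\rm top}}
\def\h{{\rm h}}
\def\Vol{{\rm Vol}}

\begin{document}
\title[Exotic spheres and complete intersections]{Minimal entropy of exotic spheres and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed manifold has zero minimal entropy if it can be cut along spheres, or along other compact symmetric spaces, into pieces with $\mathcal T$-structures. No relation between the structures on the two sides of a cut is required. It follows that the minimal entropy vanishes for every homotopy sphere of dimension other than four. For $m\geq 3$ it also vanishes for every closed $(m-1)$-connected $2m$-manifold, and for every closed manifold homotopy equivalent to a complete intersection of complex dimension $m$. This solves the minimal entropy problem for complete intersections of dimension at least three, including those of general type: the infimum is zero, and it is attained only on projective spaces and quadrics.
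\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth manifold $M$ of dimension $n\geq 2$, closed and connected. For a $C^\infty$ Riemannian metric $g$ on $M$, let $\htop(g)$ be the topological entropy of the geodesic flow on the unit sphere bundle. The {\it minimal entropy} of $M$ is
$$\h(M)=\inf_g\ \htop(g)\,\Vol(M,g)^{1/n}.$$
The {\it minimal entropy problem} asks for the value of $\h(M)$ and whether some metric attains it.

When $\h(M)=0$, a minimizer is a metric with zero entropy, and there are strong obstructions to such metrics. By E.I. Dinaburg \cite{D}, the fundamental group cannot grow exponentially. By work of M. Gromov \cite{G1}, Y. Yomdin \cite{Y} and G.P. Paternain (see \cite{P}), a simply connected manifold with such a metric is rationally elliptic. Paternain and J. Petean \cite{PP2} extended the second obstruction to infinite fundamental groups. Motivated by the minimal entropy problem, they used it to list the compact complex surfaces with zero entropy, up to one possible exotic case.

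An obstruction of this kind solves the minimal entropy problem only after one has shown that $\h(M)=0$. How does one construct metrics of small entropy and small volume on a manifold with no visible symmetry?

The general tool available is another theorem of Paternain and Petean \cite{PP0}: $\h(M)=0$ if $M$ has a {\it $\mathcal T$-structure}, that is, a cover by open sets with torus actions which commute on overlaps \cite{G2,CG}. They applied it to simply connected $5$-manifolds and to many complex surfaces \cite{PP0,PP1}. But the compatibility of the actions is a serious demand. An exotic sphere is the union of two discs, each of which can be rotated, and there is no reason for the gluing map to make the two rotations commute. Some exotic spheres do have circle actions (see for instance \cite{Br,Sch}), but we know of no general construction, even of a $\mathcal T$-structure.

Our main point is that along certain hypersurfaces the compatibility can be dropped altogether. Call a metric on a closed manifold {\it slow} if the derivative of its geodesic flow, on the unit disc bundle, is bounded by a polynomial in time. Compact symmetric spaces are slow, because in a parallel frame their Jacobi equation has constant nonnegative coefficients. Examples are round spheres, flat tori and their products.

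\medskip

\noindent{\bf Gluing Theorem.} {\it Let $S\subset M$ be a closed two-sided hypersurface, each component of which admits a slow metric. Suppose that the compact manifold obtained by cutting $M$ along $S$ has a $\mathcal T$-structure. Then there is a constant $C$ such that for all large $\la$ there is a metric $g_\la$ on $M$ with
$$\htop(g_\la)\leq C\la,\qquad \Vol(M,g_\la)\leq Ce^{-\la/2}.$$
In particular $\h(M)=0$.}

\medskip

The idea is as follows. We collapse the pieces along their orbits. At each boundary component we then shrink the metric monotonically to a very small multiple of the slow metric, so that the two sides match. The intermediate metrics on $S$ may have enormous entropy. But the shrinking takes place in a layer which is convex and extremely thin, and every geodesic leaves it before that entropy has any effect. A passage through the layer distorts the flow by at most a power of the collapsing factor, so it contributes only a logarithm to the entropy.

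\medskip

\noindent{\bf Theorem A.} {\it Every homotopy sphere of dimension $n\neq 4$ has zero minimal entropy. So does the total space of every smooth fibre bundle over a sphere whose fibre is a compact symmetric space of positive dimension, whatever the structure group.}

\medskip

This includes the spheres of N. Hitchin \cite{Ht}, which have no metric of positive scalar curvature. More generally, the Gluing Theorem allows us to ignore the top handle of a manifold. Together with a construction for handles of middle index, this gives:

\medskip

\noindent{\bf Theorem B.} {\it Let $M$ be a closed simply connected manifold of dimension $2m\geq 6$. Suppose that $\pi_2(M)$ is $0$ or $\Z$ and that $\pi_j(M)=0$ for $2<j<m$. Then $\h(M)=0$.}

\medskip

The hypothesis depends only on the homotopy type. It holds for all $(m-1)$-connected $2m$-manifolds and for all homotopy complex projective spaces of dimension at least six. By the Lefschetz theorem it holds for complete intersections, and for these we obtain a full solution.

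\medskip

\noindent{\bf Theorem C.} {\it Let $X\subset\cp^N$ be a smooth complete intersection of complex dimension at least three. Then $\h(X)=0$, and $X$ admits an entropy minimizing metric if and only if it is a projective space or a quadric.}

\medskip

In each dimension all but finitely many multidegrees give varieties of general type. For surfaces of general type, even the quintic in $\cp^3$, our method gives nothing.

These results fall short of a general solution in two ways. We do not decide whether every exotic sphere has a metric whose entropy is exactly zero. Nor do we settle the following question, although the Gluing Theorem shows that it would be enough to find a $\mathcal T$-structure on the complement of a ball.

\medskip

\noindent{\bf Question.} {\it Is $\h(M)=0$ for every closed simply connected manifold of dimension at least five?}

\medskip

Some of the ingredients have clear precedents. The exponential weights in Lemma \ref{collapse} are modelled on the collapse of J. Cheeger and Gromov \cite{CG}, and for $S=\emptyset$ the conclusion $\h(M)=0$ is that of \cite{PP0}. Passing from one circle action to another across a region where both act, as we do in Proposition \ref{handles}, is a device from \cite{CG} and from the connected sum theorem of \cite{PP0}. For Reeb flows, entropy can be made small at fixed volume on every closed contact manifold \cite{AASS}, but as that paper shows, the statement is false for Riemannian and Finsler metrics.

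\section{Proof of the Gluing Theorem}

\subsection{Conventions}
A {\it $\mathcal T$-structure} on a compact manifold $N$ will consist of a finite open cover $\{U_j\}$, a smooth circle action on each $U_j$, a metric $g$, and smooth functions $\chi_j\geq0$ on $N$, such that:
\begin{enumerate}
\item each action is nontrivial on every component of its domain;
\item $U_i\cap U_j$ is invariant under the $i$-th and $j$-th actions, and they commute there;
\item $\chi_j$ has compact support in $U_j$, and $\max_j\chi_j\geq1$ everywhere;
\item each action preserves $g$ and all the $\chi_i$ on its domain.
\end{enumerate}
If $N$ has boundary, all these data are required to be products on a collar. They then induce $\mathcal T$-structures on $\partial N$ and on the double of $N$. The usual definition uses tori and omits $g$ and the $\chi_j$. One passes to the form above by choosing a circle in each torus and shrinking the cover \cite[Section 1]{CG}. In our applications all the data will be explicit.

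Throughout this section $\la$ is a large parameter, and $c,C$ denote positive constants independent of $\la$. A quantity is {\it moderate} if its norm is at most $e^{C\la}$. A sum or product of a bounded number of moderate quantities is moderate.

We describe a metric by its {\it cometric} $K$, the function on the cotangent bundle given by the squared length of a covector. The geodesic flow $\phi^t$ is the Hamiltonian flow of $K/2$. All norms, including $|p|$ for a covector $p$, refer to background metrics which do not depend on $\la$. A family of cometrics $K=K(\la)$ on a closed manifold is {\it tame} if:
\begin{itemize}
\item $K\geq c|p|^2$;
\item the $C^2$ norm of $K$, as a tensor field, is moderate;
\item $d\phi^t$ is moderate, uniformly on $\{K\leq1\}$ and for $|t|\leq1$.
\end{itemize}
The first condition places $\{K\leq1\}$ in a fixed compact set. The last one extends by composition to any bounded interval of time.

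If $k^*$ is the cometric of a slow metric and $A\geq1$ is moderate, then $Ak^*$ is tame. Indeed, its flow at time $t$ is the flow of $k^*$ at time $At$. This is the only use we make of slowness.

\subsection{Collapsing the pieces}
Let $X_j$ be the generator of the $j$-th action, and put
$$P_j(p)=p(X_j),\qquad W_j=e^{\la\chi_j}-1.$$

\begin{Lemma}\label{collapse}
On a closed manifold with a $\mathcal T$-structure, the cometrics
$$K=|p|_g^2+\sum_jW_jP_j^2$$
form a tame family, and their volume is at most $Ce^{-\la/2}$.
\end{Lemma}

\begin{proof}
The ratio of the volume element of $K$ to that of $g$ is at most $(1+W_j|X_j|^2)^{-1/2}$, for each $j$. On the compact set $\{\chi_j\geq1\}$ this is at most $Ce^{-\la/2}/|X_j|$. The zeros of the Killing field $X_j$ form submanifolds of codimension at least two, and $|X_j|$ is comparable to the distance from them. So $1/|X_j|$ is locally integrable, and the volume bound follows.

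The first two conditions for tameness are clear. For the third, fix $\tau>0$ such that the distance from ${\rm supp}\,\chi_j$ to the complement of $U_j$ exceeds $3\tau$ for all $j$. It suffices to consider $|t|\leq\tau/2$.

Let $z_0$ be a covector at $x_0$ with $K(z_0)\leq1$. Let $O$ be the ball of radius $\tau$ about $x_0$, and let $J$ be the set of $j$ for which $O$ meets ${\rm supp}\,\chi_j$. Then $O\subset\bigcap_{j\in J}U_j$. The torus $T^J$ acts on this intersection, preserving $g$ and all the $\chi_i$. Thus only the terms with $j\in J$ appear in $K$ over $T^J\cdot O$.

For $z$ near $z_0$, set
$$\mu_j=P_j(z),\qquad V_\mu=\sum_{j\in J}\mu_j^2W_j.$$
Let $y(t)$ be the trajectory starting at $z$ of the Hamiltonian $\frac12(|p|_g^2+V_\mu)$, in which $\mu$ is treated as a constant, and let $x(t)$ be its base point. Along it,
$$|\dot x|^2+V_\mu(x)=K(z),$$
so $x(t)\in O$ for $|t|\leq\tau/2$. By invariance, $P_j(y(t))=\mu_j$.

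At points where $P_j=\mu_j$ for all $j\in J$, the Hamiltonian vector fields of $K/2$ and of $\frac12(|p|_g^2+V_\mu)$ differ by $\sum\mu_jW_j\widehat X_j$, where $\widehat X_j$ is the cotangent lift of $X_j$. All these fields are $T^J$-invariant. Hence
\begin{equation}\label{split}
\phi^t(z)=\theta(t)\cdot y(t),\qquad \theta_j(t)=\mu_j\int_0^tW_j(x(u))\,du.
\end{equation}

We differentiate (\ref{split}) at $z_0$ in the direction of a unit vector. The variation $\xi$ of $x(t)$ satisfies
$$\ddot\xi=-R(\xi,\dot x)\dot x-\tfrac12\nabla_\xi\nabla V_\mu+f,$$
where $R$ is the curvature of $g$, and $f$ comes from the variation of $\mu$ and is moderate. Since $V_\mu\leq1$ along the trajectory and $\mu$ is bounded,
$$|\nabla^2V_\mu|\leq C\la^2\sum_{j\in J}\mu_j^2(1+W_j)\leq C\la^2$$
there. Gronwall's inequality, applied to $\la|\xi|+|\dot\xi|$, shows that the variation of $y(t)$ is moderate. The formula for $\theta$ then shows that its variation is moderate. The torus acts by isometries and the $\widehat X_j$ are bounded along $y(t)$, so $d\phi^t(z_0)$ is moderate. All constants are independent of $z_0$.
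\end{proof}

\subsection{The neck}
The next lemma is the heart of the proof. We write $(r,v)$ for the coordinates on $T^*\R$ and $z=(x,p)$ for a point of $T^*S$.

\begin{Lemma}\label{neck}
Let $K^0$ be a tame family on a closed manifold $S$, and let $k^*$ be the cometric of a slow metric on $S$. Let $b=C_0\la$, where $C_0>0$ is such that $K^0\leq e^bk^*$. For large $\la$ there is a smooth cometric $K=v^2+K_r(z)$ on $S\times\R$ such that:
\begin{enumerate}
\item $K_r=K^0$ for $r\leq-3$, and $K_r=e^{4b+6}k^*$ for $r\geq3$;
\item $K_r$ is nondecreasing in $r$;
\item $d\phi^t$ is moderate, uniformly on $\{K=1\}$ and for $|t|\leq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a smooth nondecreasing function $\alpha$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $|s|\leq b+3$ define $G(s,z)=G_0+G_1$ by
$$G_0=e^{s+b+3}\bigl(1-\alpha(s-b)\bigr)K^0,\qquad G_1=e^{2s+2b}\alpha(s+b)\,k^*.$$
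We claim that for large $\la$,
\begin{equation}\label{convex}
\partial_sG\geq G,\qquad |\partial_s^2G|\leq CG.
\end{equation}
Only the terms containing derivatives of $\alpha$ need attention. Where $|s-b|\leq1$ we have
$$e^{s+b+3}K^0\leq e^{4-b}G_1.$$
So these terms are small compared with $G_1$, while $\partial_sG_1=2G_1$. Where $|s+b|\leq1$ they are bounded by $Ck^*\leq CG_0$, and their contribution to $\partial_sG$ is nonnegative. This proves (\ref{convex}). In particular $G\geq G(-b-3,\cdot)=K^0$.

Choose $B=e^{C_1\la}$, with $C_1\geq1$, which bounds the $C^2$ norm of $G$ for $z$ in a fixed compact neighbourhood of $\{K^0\leq1\}$. Put
$$\delta=B^{-2},\qquad r_0=(b+1)\delta.$$
Note that $1/\delta$ is moderate and that $r_0\to0$. Let $s(r)$ be a smooth, odd, nondecreasing function whose derivative
\begin{itemize}
\item equals $1/\delta$ on $[0,r_0]$;
\item decreases to $1/4$ on $[r_0,r_0+\delta]$, with $|s''|\leq C/\delta^2$;
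\item equals $1/4$ on $[r_0+\delta,2]$;
\item is bounded in $C^1$ on $[2,\infty)$, and is chosen there so that $s=b+3$ on $[3,\infty)$.
\end{itemize}
This is possible because $b+1\leq s(2)\leq b+5/2$. Set $K_r(z)=G(s(r),z)$. Properties (1) and (2) are then immediate.

Along a trajectory, $\dot r=v$ and $\dot v=-\frac12\partial_rK_r\leq0$, so $r(t)$ is concave. The levels $r=\pm r_0$ and $r=\pm2$ therefore divide any orbit segment into at most nine pieces. It is enough to prove (3) for a single piece, of duration at most one.

\medskip

{\it Pieces with $|r|\leq r_0$.} Here $s=r/\delta$. Use the time $t/\delta$, and denote derivatives with respect to it by primes. The equations are
$$s'=v,\qquad v'=-\tfrac12\partial_sG,\qquad z'=\delta\,Y(s,z),$$
where $Y(s,\cdot)$ is the Hamiltonian vector field of $G(s,\cdot)/2$. Since $v^2+G=1$, (\ref{convex}) gives
$$v'\leq-\tfrac12(1-v^2).$$
So the rescaled time spent with $|v|\leq1/2$ is at most $3$. Since $v$ is monotone and $|s|\leq b+1$, the rescaled time spent with $|v|\geq1/2$ is at most $8(b+1)$. The total is at most $C\la$.

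Let $\xi$ and $\zeta$ be the variations of $s$ and $z$. We have $|\partial_s^2G|\leq C$ along the orbit by (\ref{convex}), so the linearized equations give
$$|\xi''|\leq C|\xi|+CB|\zeta|,\qquad |\zeta'|\leq C\delta B(|\xi|+|\zeta|).$$
As $\delta B^2=1$, the quantity $|\xi|+|\xi'|+B|\zeta|$ grows at a bounded exponential rate. Over the whole piece it is multiplied by at most $e^{C\la}$. It is comparable to the background norm up to moderate factors, which proves (3) for this piece.

\medskip

{\it Pieces with $|r|\geq r_0$.} Put $K^1=e^{4b}k^*$, which is a tame family. On the piece we have $K_r=a(r)K^i$, where
$$i=0,\ \ a=e^{s+b+3}\ \text{ if }r\leq-r_0;\qquad i=1,\ \ a=e^{2s-2b}\ \text{ if }r\geq r_0.$$
In both cases $1\leq a\leq e^6$, $|da/dr|\leq C/\delta$ and $|d^2a/dr^2|\leq C/\delta^2$. Moreover $da/dr\geq1/4$ for $|r|\leq2$, and $d^2a/dr^2$ is bounded for $|r|\geq2$.

The function $I=K^i(z)$ is conserved, and $I\leq1$. If $\phi_i$ is the flow of $K^i$, then
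\begin{equation}\label{warp}
\ddot r=-\frac I2\frac{da}{dr},\qquad z(t)=\phi_i^{\theta(t)}(z(0)),\qquad \theta(t)=\int_0^ta(r(u))\,du.
\end{equation}
Along the orbit write $F=\frac I2\,da/dr$ and $q=\frac I2\,d^2a/dr^2$. We claim that the fundamental solution of
\begin{equation}\label{jac}
\ddot\xi=-q\xi
\end{equation}
is moderate between any two times of the piece.

If $|r|\geq2$ on the piece, or if $I\leq\delta^2$, then $q$ is bounded and the claim is clear. In the remaining case $F\geq\delta^2/8$, so $F$, $1/F$ and $q$ are all moderate. Using $\dot v=-F$ and $\dot F=qv$, we find that for any solution of (\ref{jac}) the quantity $w=v\dot\xi+F\xi$ is constant, and that
$$\frac d{dt}\Bigl(\frac{\dot\xi}F\Bigr)=-\frac{qw}{F^2}.$$
For initial data of norm one, integration shows that $\dot\xi$ is moderate, and hence so is $\xi$. This proves the claim.

The variation of $r$ satisfies (\ref{jac}) with a moderate forcing term, which comes from the variation of $I$. By the claim and Duhamel's formula, the variations of $r$ and $v$ are moderate. By (\ref{warp}) so is that of $\theta$. Finally $|\theta|\leq e^6$ and $K^i$ is tame, so the variation of $z$ is moderate too.
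\end{proof}

\subsection{End of the proof}
Let $N$ be the manifold obtained by cutting $M$ along $S$. Its boundary consists of two copies of $S$. Fix a slow metric on $S$ and use it on both copies. Up to diffeomorphism, $M$ is obtained from
$$N\cup\bigl(\partial N\times[-4,4]\bigr),\qquad \partial N=\partial N\times\{-4\},$$
by identifying the two copies of $S\times\{4\}$.

Extend the $\mathcal T$-structure as a product to $N'=N\cup(\partial N\times[-4,-3])$, and give $N'$ the cometric of Lemma \ref{collapse}, applied to its double. On the collar it has the form $v^2+K^0$, where $K^0$ is the tame family which the same lemma gives on $\partial N$. On $\partial N\times[-4,4]$ use the cometric of Lemma \ref{neck}. For $r\geq3$ it equals $v^2+e^{4b+6}k^*$ on both copies of $S$. We therefore get a smooth metric $g_\la$ on $M$.

Since $K_r\geq K^0$, each slice of the neck has volume at most that of $(\partial N,K^0)$. Lemma \ref{collapse} gives $\Vol(M,g_\la)\leq Ce^{-\la/2}$.

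On unit speed geodesics $|\dot r|\leq1$. So a segment of duration $1/2$ either stays in $N'$, or stays in a region which is identified, independently of $\la$, with part of the model of Lemma \ref{neck}. Here we use that the metric is a product on both sides of $r=4$. By the two lemmas, $\|d\phi^1\|\leq e^{C\la}$ on the unit cotangent bundle. The standard bound for entropy in terms of the derivative \cite[Section 3.2]{KH} now yields
$$\htop(g_\la)\leq(2n-1)\log\max\{1,\sup\|d\phi^1\|\}\leq C\la.$$
Hence $\htop(g_\la)\Vol(M,g_\la)^{1/n}\to0$ as $\la\to\infty$. \qed

\section{Topological preliminaries}

In this section we recall three results from differential topology, and we construct the $\mathcal T$-structures needed for Theorem B.

\subsection{Handle decompositions}\label{smale}
We use the following theorem of S. Smale \cite{Sm}. Let $W$ be a compact $2m$-manifold, $m\geq3$, such that $W$ and $\partial W\neq\emptyset$ are connected and simply connected. If the reduced homology of $W$ is free and concentrated in degree $m$, then $W$ is obtained from a disc by attaching disjoint $m$-handles. Read in the opposite direction, this says that $W$ is obtained from a collar of $\partial W$ by attaching disjoint $m$-handles and then one disc.

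\subsection{Taut submanifolds}\label{taut}
Let $M$ be closed and simply connected, of dimension $2m\geq6$. By M. Kato and Y. Matsumoto \cite{KM} (see also \cite{TW}), every class in $H^2(M;\Z)$ is dual to a closed oriented submanifold $Y$ of codimension two which is {\it taut}. This means that the pair $(W,\partial W)$ is $(m-1)$-connected, where $W$ is the complement of an open tubular neighbourhood of $Y$. For the hyperplane class of a projective manifold one can take a smooth hyperplane section, by the Lefschetz theorem.

\subsection{Compression}\label{compression}
The compression theorem of C. Rourke and B. Sanderson \cite{RS}, in its local and relative form, is the following. Let $L\subset Q\times\R$ be a compact submanifold with $\dim L<\dim Q$, and let $e$ be a vector field along $L$ which is nowhere tangent to it. Then there is an arbitrarily $C^0$-small isotopy of $L$, accompanied by a deformation of $e$ through nowhere tangent fields, after which $e$ points in the positive $\R$ direction. If $e$ already does so over a neighbourhood of a compact subset of $Q$, the isotopy may be taken fixed over that subset.

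\subsection{Handles of middle index}

\begin{Proposition}\label{handles}
Let $N_0$ be a compact connected $2m$-manifold, $m\geq3$, with a circle action which is free on $E=\partial N_0\neq\emptyset$. If $N$ is obtained from $N_0$ by attaching disjoint $m$-handles, then $N$ has a $\mathcal T$-structure.
\end{Proposition}

\begin{proof}
Put $k=m-1\geq2$. Let $X_0$ be the generator of the action, and let $\pi$ be the projection of $E$ onto the $2k$-manifold $E/S^1$. Let $L\subset E$ be the union of the attaching $k$-spheres, with normal framing $e_0,\dots,e_k$. We may change the framed link by an isotopy without changing $N$.

\medskip

{\it Position of the link.} By general position we may assume that $X_0$ is nowhere tangent to $L$. Then $X_0$ and $e_0$ give two sections of the normal sphere bundle, whose fibre $S^k$ is $(k-1)$-connected. After a homotopy of the framing, they agree outside one small disc in each component of $L$. Each disc lies in a flow box of $X_0$. Applying \ref{compression} in these boxes, we arrange that $e_0=X_0$ along all of $L$. Now $\pi|_L$ is an immersion, and $e_1,\dots,e_k$ frame its normal bundle.

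After a further small isotopy, the only multiple points of $\pi|_L$ are finitely many transverse double points. Over a neighbourhood of each of them there are coordinates $(x,y,\theta)\in\R^k\times\R^k\times S^1$ in which $X_0=\partial_\theta$ and the two branches of $L$ are
$$\{y=0,\ \theta=\theta_1\}\quad\text{and}\quad\{x=0,\ \theta=\theta_2\},\qquad\theta_1\neq\theta_2.$$
Deforming the framing, and changing the signs of coordinates if necessary, we may assume that near the double point $e_i=\partial_{y_i}$ on the first branch and $e_i=\partial_{x_i}$ on the second, for $1\leq i\leq k$.

Let $D_a\subset\R^k$ be the open ball of radius $a$. Take a thin tubular neighbourhood of the immersion and rescale the coordinates. We obtain an $S^1$-equivariant local diffeomorphism
$$\Phi:L\times D_4\times S^1\longrightarrow E$$
which extends the inclusion of $L$ and induces its framing. At each double point it is given on the two branches by
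$$\Phi(u,w,\theta)=(u,w,\theta_1+\theta),\qquad \Phi(u,w,\theta)=(w,u,\theta_2+\theta),$$
for $u\in D_6$. Apart from the resulting identifications on the sets $D_4\times D_4\times S^1$, it is injective.

For small $a$ let $\Delta_a=\{(w,\theta):|w|^2+\theta^2\leq a^2\}$, a closed $m$-disc, and put $H_a=\Phi(L\times\Delta_a)$. Fix $\eta<1/2$ so small that $\Phi$ embeds $L\times\Delta_{3\eta}$. This is possible because $\theta_1\neq\theta_2$. Then
$$N=N_0\cup\bigl(E\times[0,3]\bigr)\cup\mathcal H,$$
where $\mathcal H$ is a union of copies of $D^m\times\Delta_\eta$, attached by $\Phi$ along $H_\eta\times\{3\}$. We write $t$ for the coordinate in $[0,3]$.

\medskip

{\it The actions.} Let $\rho$ be the circle action which rotates the first two coordinates of $w$. Here we use $k\geq2$. Cover $L$ by open sets $O_\nu$, namely the discs $D_5$ about the preimages of the double points, and the complement of the corresponding discs $\overline D_4$. The map $\Phi$ is injective on $O_\nu\times D_3\times S^1$. Its image $V_\nu$ thus carries an action $\rho_\nu$ induced by $\rho$, which commutes with $X_0$.

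Two of the $V_\nu$ can meet in two ways. They may overlap along the same branch, and then the overlap is invariant and the actions agree. Or they may cross in a set $D_3\times D_3\times S^1$, where one action rotates $x$ and the other rotates $y$. Put $Z=\Phi(L\times\overline D_2\times S^1)$, so that $H_{3\eta}\subset Z$. Near a double point, $Z$ and the $H_a$ are defined by conditions on $|x|$, $|y|$ and $\theta$. Their intersections with $V_\nu$ are therefore $\rho_\nu$-invariant.

Consider the following open cover of $N$:
\begin{align*}
U_0&=N\setminus\bigl(\mathcal H\cup(Z\times[2,3])\bigr),\\
U_\nu&=\bigl(V_\nu\times(1,3]\bigr)\setminus\bigl(H_{2\eta}\times[5/2,3]\bigr),\\
U_\infty&=\bigl({\rm int}\,H_{3\eta}\times(2,3]\bigr)\cup\mathcal H.
\end{align*}
On $U_0$ use the action generated by $X_0$, and on $U_\nu$ use $\rho_\nu$. On $U_\infty$ use $\rho$, which extends over each handle through the factor $\Delta_\eta$.

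The sets $U_0$ and $U_\infty$ are disjoint. The intersection
$$U_0\cap U_\nu=\bigl(V_\nu\times(1,3]\bigr)\setminus\bigl(Z\times[2,3]\bigr)$$
is invariant under $X_0$ and $\rho_\nu$, which commute. By the preceding description, each of the other intersections is invariant under both of its actions. On it they either agree locally or rotate $x$ and $y$ respectively. A neighbourhood of the corners of $N$ lies in $U_\infty$ and meets no other set of the cover, so the corners can be smoothed equivariantly.

\medskip

{\it The metric and the functions.} Choose a metric $g_L$ on $L$ which is Euclidean on the discs $D_5$. The metric $g_L+dw^2+d\theta^2$ descends through $\Phi$. Extend it from the closure of $\bigcup V_\nu$ to an $X_0$-invariant metric on $E$, and add $dt^2$. Extend the result invariantly over $N_0$, and over $\mathcal H$ after a modification near the corners. Only one action is involved in each extension, so it can be made by averaging.

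The functions $\chi_j$ are products of cutoffs in the quantities which define the sets of the cover. Near the double points they depend only on $t$, $|x|$, $|y|$ and $\theta$. Elsewhere in the tube they depend only on $t$, $u$, $|w|$ and $\theta$. They need depend on $\theta$ only within $U_\infty$. Thus they are invariant under all the actions. Finally, all the data can be taken to be products near $\partial N$, using the coordinate $t$ away from the handles and an equivariant collar along them.
\end{proof}

\begin{Remark}{\rm For $m=2$ the link projects to curves in a surface, and there is no room for the rotation $\rho$. This is why Theorems B and C exclude real dimension four.}
\end{Remark}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
A homotopy sphere of dimension $n\neq4$ is the union of two discs, glued by a diffeomorphism of $S^{n-1}$. For $n\geq6$ this follows from the $h$-cobordism theorem \cite{Sm}. In dimensions $2$, $3$ and $5$ every homotopy sphere is standard, by the classification of surfaces, the Poincar\'e conjecture \cite{MT}, and \cite{KeM,Sm} respectively. Each disc has a circle action and the round sphere is slow, so the Gluing Theorem applies.

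A smooth bundle over $S^d$, $d\geq1$, with fibre $F$ is the union of two copies of $D^d\times F$ along $S^{d-1}\times F$. If $F$ is a compact symmetric space of positive dimension, it has a nontrivial circle action, and so do the two pieces. The components of $S^{d-1}\times F$ are compact symmetric spaces, and the Gluing Theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem B]
It is enough to write $M=N\cup D^{2m}$ with $N$ as in Proposition \ref{handles}. Both pieces then have $\mathcal T$-structures, and their common boundary is diffeomorphic to $S^{2m-1}$.

Suppose first that $\pi_2(M)=0$, so that $M$ is $(m-1)$-connected. Let $N_0$ be a disc in $M$, with the scalar action of the circle on $D^{2m}\subset{\mathbb C}^m$. By Poincar\'e duality, its complement satisfies the hypotheses of \ref{smale}. This gives the required decomposition.

Suppose now that $\pi_2(M)=\Z$. A generator $x$ of $H^2(M;\Z)$ defines an $m$-connected map $M\to\cp^\infty$. This map is an isomorphism on homology in degrees less than $m$ and is onto in degree $m$. Hence
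\begin{equation}\label{cap}
\cap\,x:H_j(M)\longrightarrow H_{j-2}(M)
\end{equation}
is injective for $0<j<m$ and surjective for $j\leq m$.

By \ref{taut}, there is a taut submanifold $Y$ dual to $x$. Let $N_0$ be a closed tubular neighbourhood of $Y$, and let $W$ be the closure of its complement. Rotation of the normal discs is a circle action on $N_0$ which is free on the boundary. It remains to check that $W$ satisfies the hypotheses of \ref{smale}.

The pair $(M,Y)$ is $(m-1)$-connected and $m\geq3$. So $Y$ is connected and simply connected, and $\pi_2(Y)\to\pi_2(M)$ is onto. The circle bundle $\partial W\to Y$ has Euler class $x|_Y$, which takes the value $1$ on an element of $\pi_2(Y)$. Thus $\partial W$ is simply connected, and by tautness so is $W$.

The Thom isomorphism turns the homology sequence of $(M,W)$ into
$$H_{j+1}(M)\to H_{j-1}(Y)\to H_j(W)\to H_j(M)\to H_{j-2}(Y).$$
We have $H_i(Y)\cong H_i(M)$ for $i\leq m-2$. For $0<j<m$, these isomorphisms identify the first and last arrows with maps (\ref{cap}). The first is surjective and the last is injective, so $H_j(W)=0$. Finally $H_j(W)\cong H^{2m-j}(W,\partial W)$, which by tautness is zero for $j>m$ and free for $j=m$. Hence $W$ consists of a collar, disjoint $m$-handles and one disc, as required.
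\end{proof}

\section{Proof of Theorem C}

Let $X$ have complex dimension $m\geq3$. By the Lefschetz theorem the inclusion $X\to\cp^N$ is $m$-connected, so Theorem B gives $\h(X)=0$. An entropy minimizing metric is therefore the same as a metric with zero entropy. Projective spaces and quadrics have such metrics, since they are compact symmetric spaces and slow metrics have zero entropy.

Let $X$ be any other complete intersection. By the theorem of Gromov, Yomdin and Paternain recalled in the introduction, it is enough to show that $X$ is not rationally elliptic.

Let $x$ be the hyperplane class, and let $\beta$ be the dimension of the quotient of $H^m(X;\Q)$ by the part generated by $x$. The Euler characteristic of $X$ is $m+1+(-1)^m\beta$. Below degree $m$ the cohomology is that of $\cp^\infty$, so the minimal model of $X$ has at least $\beta$ generators of degree $m$. For a rationally elliptic manifold of dimension $2m$, the degrees of the even generators add up to at most $2m$, and those of the odd generators add up to at most $4m-1$ \cite[Section 32]{FHT}. So it suffices to prove that $\beta\geq4$.

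Discard linear equations, and let $d_1,\dots,d_l\geq2$ be the remaining degrees. By Hirzebruch's formula \cite[Section 22]{Hi}, the Euler characteristic of $X$ is the coefficient of $z^m$ in
$$\frac1{(1-z)^2}\prod_{i=1}^l\frac{d_i}{1+(d_i-1)z}.$$
Put $t=-z$ and $u_i=(d_i-1)/(1-(d_i-1)t)$. Then $\beta$ is the coefficient of $t^m$ in
$$\frac{\prod_i\bigl(1+(1+t)u_i\bigr)-1}{(1+t)^2}=\sum_{i=1}^l\frac{u_i}{1+t}+\sum_{j=2}^l(1+t)^{j-2}\sigma_j(u_1,\dots,u_l),$$
where $\sigma_j$ is the $j$-th elementary symmetric function. The coefficient of $t^m$ in $u_i/(1+t)$ is
$$\frac{d_i-1}{d_i}\Bigl((d_i-1)^{m+1}+(-1)^m\Bigr)\geq0,$$
and all the other terms have nonnegative coefficients as well.

If $l=1$, then $d_1\geq3$ and $\beta\geq\frac23(2^4-1)=10$. If $l\geq2$, the term $u_1u_2$ alone contributes at least $m+1\geq4$. In both cases $X$ is not rationally elliptic, and the infimum $\h(X)=0$ is not attained. \qed

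\end{document}
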